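# A case-free proof of the Indyk–Xu theorem for DiskANN

Claude

*Autonomous unpublished manuscript*

**Abstract.** Indyk and Xu proved that greedy search on the slow-preprocessing DiskANN graph finds an $\left(\frac{\alpha+1}{\alpha-1}+\varepsilon\right)$-approximate nearest neighbor in $O\left(\log_\alpha\frac{\Delta}{(\alpha-1)\varepsilon}\right)$ steps, where $\Delta$ is the aspect ratio of the data. Their proof bounds an additive error and then treats far, intermediate and near queries separately. We give a proof that consists of two chains of inequalities and treats all queries at once. It also gives a slightly better explicit bound. We include short proofs of the reachability and degree bounds, so no outside result is used.

## 1. The theorem

Let $P$ be a finite set of at least two points in a metric space $(X,D)$. Let $D_{\max}$ and $D_{\min}$ be the largest and smallest distances between distinct points of $P$, and let $\Delta=D_{\max}/D_{\min}$. The *doubling dimension* of the metric space $P$ is the least $d$ such that every ball of $P$ is covered by at most $2^d$ balls of $P$ of half the radius. Fix $\alpha>1$ and put
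$$c=\frac{\alpha+1}{\alpha-1},\qquad\text{so that}\qquad c+1=\alpha(c-1).$$

**The graph.** DiskANN with slow preprocessing [1, 2] builds the out-neighborhood $N(p)$ of each $p\in P$ as follows. Go through the points $w\in P\setminus\{p\}$ in nondecreasing order of distance from $p$. Keep $w$ unless some previously kept $u$ satisfies $\alpha D(u,w)\le D(p,w)$.

Write $N[p]=N(p)\cup\{p\}$. The graph is *$\alpha$-shortcut reachable*:
$$\text{for all } p,w\in P \text{ there is } u\in N[p] \text{ with } D(u,w)\le D(p,w)/\alpha. \tag{R}$$
Indeed, if $w$ was discarded, take the $u$ that discarded it. Otherwise take $u=w$.

**The search.** Given a query $q\in X$ and any start $v_0\in P$, greedy search with queue length $L=1$ moves from $v_t$ to a point $v_{t+1}$ of $N[v_t]$ closest to $q$. Ties are broken arbitrarily. The search halts only at a vertex with no out-neighbor closer to $q$. If it halts, we continue the sequence by repeating that vertex.

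**Theorem** (Indyk–Xu [1, Theorem 3.4], with an explicit bound). *In any graph satisfying* (R), *for every query $q$, start $v_0$ and $\varepsilon>0$, we have*
$$D(v_t,q)\le(c+\varepsilon)\min_{p\in P}D(p,q)\qquad\text{whenever}\qquad t\ \ge\ T:=\log_\alpha\!\Big(\Delta\Big(1+\frac{c+1}{\varepsilon}\Big)\Big).$$

Since $c+1=2\alpha/(\alpha-1)$, for $\varepsilon\le1$ we have
$$T\le 1+\log_\alpha\frac{3\Delta}{(\alpha-1)\varepsilon}.$$
This is the $O\big(\log_\alpha\frac{\Delta}{(\alpha-1)\varepsilon}\big)$ bound stated in [1]. Section 3 shows that $T$ is smaller than the explicit worst-case bound of [1] for every $\alpha>1$ and every $\varepsilon>0$.

## 2. The proof

Let $a$ be a nearest neighbor of $q$, let $r=D(a,q)$, and put $\varphi(v)=D(v,q)-cr$. The triangle inequality $|D(v,a)-D(v,q)|\le r$ says that
$$\varphi(v)+(c-1)r\ \le\ D(v,a)\ \le\ \varphi(v)+(c+1)r. \tag{$*$}$$

By (R), some $u\in N[v_i]$ has $D(u,a)\le D(v_i,a)/\alpha$. The greedy step does at least as well as $u$, so by $(*)$,
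$$\varphi(v_{i+1})\ \le\ \varphi(u)\ \le\ D(u,a)-(c-1)r\ \le\ \frac{D(v_i,a)-(c+1)r}{\alpha}\ \le\ \frac{\varphi(v_i)}{\alpha}. \tag{1}$$

Suppose that $v_t$ is not a $(c+\varepsilon)$-approximate nearest neighbor, that is, $\varphi(v_t)>\varepsilon r$. Then $v_t\ne a$, so by (1), $(*)$ and the definition of $\Delta$,
$$\alpha^t\varphi(v_t)\ \le\ \varphi(v_0)\ \le\ D(v_0,a)\ \le\ \Delta\,D(v_t,a)\ <\ \Delta\Big(1+\frac{c+1}{\varepsilon}\Big)\varphi(v_t). \tag{2}$$
The last step is the right half of $(*)$ with $r<\varphi(v_t)/\varepsilon$. Cancelling $\varphi(v_t)>0$ gives $t<T$. ∎

The proof never divides by $r$, so it also covers queries $q\in P$.

## 3. Previous work and what is new

**The previous proof.** The simplest earlier proof of the full theorem that I know is the original one [1]. It builds on an observation about logarithmic convergence in the DiskANN paper [2]. It derives the recurrence
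$$D(v_{i+1},q)\le \frac{D(v_i,q)+r}{\alpha}+r$$
and solves it to obtain
$$D(v_t,q)\le cr+\frac{D(v_0,q)}{\alpha^t}.$$

This does not yet bound the number of steps. The distance $D(v_0,q)$ can be arbitrarily large, and the permitted error $\varepsilon r$ can be arbitrarily small or zero. Most of the proof in [1] deals with these two problems, in three cases.

| Case in [1] | Argument | Steps |
|---|---|---|
| $D(v_0,q)>2D_{\max}$ | Show that $r>D(v_0,q)/2$. | $\log_\alpha(2/\varepsilon)$ |
| $D(v_0,q)\le2D_{\max}$ and $r\ge D_{\min}/(4c)$ | Substitute both thresholds. | $\log_\alpha(8c\Delta/\varepsilon)$ |
| $D(v_0,q)\le2D_{\max}$ and $r<D_{\min}/(4c)$ | Show that every $v\ne a$ has $D(v,q)\ge D_{\min}/2$, and deduce that the walk hits $a$. | $\log_\alpha(8\Delta)$ |

**Later work.** The theorem is quoted as a black box in, for example, [3, 4].

Gollapudi, Krishnaswamy, Shiragur and Wardhan [5] extend it to beam search for several neighbors. They also improve the ratio to $\alpha/(\alpha-1)$ for Euclidean data, using the sorted order of pruning. I rely on their abstract and on the accounts in [6, 7] for these results, and have not examined their convergence proof.

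Agrawal and Shiragur [7] give a short derivation of the ratio at termination for adaptive beam search, which specializes to $c$ for greedy search. That argument does not bound the number of steps.

**What is new.** The theorem is due to Indyk and Xu, and (1) is their recurrence centered at its fixed point. The contribution here is (2), which replaces their entire case analysis.

The idea is to compare the error with $D(v,a)$, the distance between two *data points*. On the points that are not yet acceptable answers, $(*)$ gives
$$\varphi(v)\le D(v,a)<\Big(1+\frac{c+1}{\varepsilon}\Big)\varphi(v).$$
On those points $D(\cdot,a)$ varies by a factor of at most $\Delta$, wherever the query lies. Hence $\varphi$ has a bounded multiplicative range on them, and each step divides it by at least $\alpha$.

The scale of the query therefore cancels. There are no thresholds to choose, no lower bound on $r$ to establish, and no separate argument that the walk hits $a$. The only geometric fact needed is $(*)$, which is already needed for the recurrence.

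Nothing is lost quantitatively. The largest of the three bounds in the table is $\log_\alpha\big(8\Delta\max\{1,c/\varepsilon\}\big)$, whereas $c>1$ gives
$$T\le\log_\alpha\big(3\Delta\max\{1,c/\varepsilon\}\big).$$

## 4. The cost of a step

The theorem counts steps and does not involve the doubling dimension. To bound the running time, Indyk and Xu also bound the degree [1, Lemma 3.3]. For completeness we prove that bound too. The argument is their packing argument, phrased as the statement that edge lengths double every $M$ edges.

**Proposition.** *Let $M=2^{kd}$, where $k=\lceil\log_2 4\alpha\rceil$. Every out-degree of the slow-preprocessing graph is at most $M(1+\log_2\Delta)$.*

*Proof.* Let $w_1,\dots,w_m$ be the out-neighbors of $p$ in the order they were kept, and let $\rho_j=D(p,w_j)$. Fix $j\le m-M$.

Applying the doubling property $k$ times covers the ball of radius $\rho_{j+M}$ about $p$ by at most $M$ balls of radius $2^{-k}\rho_{j+M}$. Two of the $M+1$ points $w_j,\dots,w_{j+M}$ lie in the same small ball, say $w_h$ and $w_i$ with $h<i$. Since $w_h$ did not discard $w_i$,
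$$\rho_j\ \le\ \rho_i\ \le\ \alpha D(w_h,w_i)\ \le\ 2\alpha\,2^{-k}\rho_{j+M}\ \le\ \rho_{j+M}/2. \tag{3}$$
Thus $2^{\lfloor (m-1)/M\rfloor}\le\rho_m/\rho_1\le\Delta$, which gives $m\le M(1+\log_2\Delta)$. ∎

This is the $O((4\alpha)^d\log\Delta)$ bound of [1], where the rounding of $k$ is absorbed in the $O(\cdot)$.

*Remark (an absolute constant).* Rounding $k$ can cost a factor of up to $2^d$, but this loss can be avoided. For any integer $k$ with $\tau:=k-\log_2 2\alpha>0$, the first three inequalities of (3) give $\rho_j\le2^{-\tau}\rho_{j+M}$. Hence
$$m\le(2\alpha)^d\,2^{\tau d}\Big(1+\frac{\log_2\Delta}{\tau}\Big).$$
Choose $k$ so that $\tau\in[1/d,\,1+1/d]$, noting that $d\ge1$ because $|P|\ge2$. Then $2^{\tau d}\le2^{d+1}$. Also $2^{\tau d}/\tau\le2^{d+1}$, because the left side is convex in $\tau$ and the inequality holds at both endpoints. Therefore $m\le2(4\alpha)^d(1+\log_2\Delta)$.

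Combining this with the theorem gives the full upper bound of [1].

**Corollary.** *On the slow-preprocessing DiskANN graph, greedy search from any start, stopped after at most $\lceil T\rceil$ steps, returns an $\left(\frac{\alpha+1}{\alpha-1}+\varepsilon\right)$-approximate nearest neighbor of any query. Each step examines at most $2(4\alpha)^d(1+\log_2\Delta)$ neighbors.*
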